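\documentclass[leqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\co}{\colon\thinspace}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\gen}{\mathfrak{genus}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{questions}[thm]{Questions}

\begin{document}

\keywords{Topological complexity, Schwarz genus, category weight, Massey products, minimal models}
\subjclass[2020]{Primary 55M30, 55S30; Secondary 55P62.}

\title[Massey products and topological complexity]{Massey products, category weight\\ and topological complexity}
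\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We find the best lower bound for the Schwarz genus in terms of the weights of the entries of a non-zero Massey product of any order. We show that Grant's theorem on passing from category weight to $\TC$-weight fails at the top of its range, and we prove estimates to take its place. In particular, every space which is not rationally formal has $\TC\geq 4$, and the topological complexity of a pure elliptic space exceeds the total rank of its homotopy groups.
\end{abstract}

\section{Introduction.}

An autonomous robot needs a rule which, given its present state and a desired one, produces a motion from the first to the second. If the states form a space $X$, such a rule is a section of the free path fibration
\[
\pi_X\co X^I\to X\times X,\qquad \pi_X(\gamma)=(\gamma(0),\gamma(1)).
\]
Farber's {\em topological complexity} $\TC(X)$ [Far] is the least number of open sets covering $X\times X$ over each of which a continuous rule exists. It is thus the Schwarz genus [Sch] of $\pi_X$. We do not normalise, so that $\TC$ of a point is $1$ and $\cat(X)\leq\TC(X)\leq 2\cat(X)-1$.

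The simplest lower bound for $\TC(X)$ is the zero-divisors cup-length. Farber and Grant [FG1], [FG2] refined it by giving each cohomology class a {\em weight} with respect to a fibration $p$. Grant [Gra1] then brought in Massey products by means of two theorems. The first ([Gra1], Theorem 3.1) says that a non-zero triple product $\langle\alpha,\beta,\gamma\rangle$ forces
\begin{equation}\label{grant}
\gen(p)>\wgt_p(\beta)+\min\{\wgt_p(\alpha),\wgt_p(\gamma)\}.
\end{equation}
The second ([Gra1], Theorem 2.6) asserts that in an $r$-connected space, a class of category weight $k$ and degree less than $(k+1)(r+1)$ gives rise to a class of weight $k$ with respect to $\pi_X$.

Other lower bounds come from module structures [FGKV], secondary operations [Gra2] and rational homotopy groups [GLO2]. Carrasquel-Vera [Car2] has characterised $\TC$ of a simply-connected rational space in terms of its minimal model. Evaluating these bounds on a non-formal space usually requires a separate calculation for that space. Among results on whole classes of spaces, the closest to ours are the study of $\TC=2$ by Grant, Lupton and Oprea [GLO1], the study of $\TC=3$ under cup product hypotheses by Boudjaj and Rami [BR], and the work of Hamoun, Rami and Vandembroucq [HRV1], [HRV2] on pure elliptic spaces.

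In Section 2 we show that the second of Grant's theorems is false in degree $(k+1)(r+1)-1$, for every $r\geq1$ and $k\geq2$. This is the degree in which [Gra1] applies it. In Section 3 we extend (\ref{grant}) to Massey products of all orders and prove that the result is optimal. We also sharpen it for $\cat$ and, in the case of triple products, for $\TC$.

Section 4 contains the main results, which replace the second theorem.
\begin{itemize}
\item If $\TC(X)\leq3$, then $X$ has the minimal model of a wedge of spheres or of a product of two odd spheres (Theorem \ref{three}). So a single non-zero rational Massey product, of any order, gives $\TC(X)\geq4$. There is no hypothesis on degrees or on the fundamental group.
\item Under Grant's hypotheses, a rational class of category weight $k$ gives $\TC(X)\geq k+2$, except for an explicit family of spaces for which this is rationally false. The transfer of weight would give $k+1$. In three further situations no restriction on the degree is needed (Theorem \ref{gain}). We have not been able to remove the restriction in general.
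\item A pure elliptic space satisfies $\TC(X)>\dim\pi_*(X)\otimes\Q$ (Theorem \ref{pure}). Combined with an upper bound from [HRV2], this determines the rational topological complexity of every pure coformal elliptic space. The value was found in [HRV1] for special families.
\end{itemize}
The final Section 5 gives examples, and revisits those of [Gra1].

\section{Weights of cohomology classes.}

In this Section we recall the basic properties of weights, and find the exact range in which category weight passes to the free path fibration. {\em Throughout, $X$ is a path-connected space with finite rational Betti numbers. Cohomology has rational coefficients, except in Theorem \ref{massey}.}

The genus $\gen(p)$ of a fibration $p\co E\to B$ is the least number of open sets covering $B$ over each of which $p$ has a section. The based path fibration $p_X$ has genus $\cat(X)$.

\begin{defn}[{[FG1]}]{\em
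A class $u\in H^*(B)$ has $\wgt_p(u)\geq k$ if $f^*u=0$ for every map $f\co Y\to B$ with $\gen(f^*p)\leq k$. The {\em category weight} of $u\in H^*(X)$ is $\wgt(u)=\wgt_{p_X}(u)$.}
\end{defn}

By CW approximation it is enough to test CW-complexes $Y$. We use the following facts from [FG1] and Section 2 of [Gra1].
\begin{itemize}
\item $\wgt_p(u)\geq k$ if and only if $u$ vanishes on the $k$-fold fibred join of $p$. In particular $\wgt_p(u)\geq1$ if and only if $p^*u=0$.
\item $\wgt_p(uv)\geq\wgt_p(u)+\wgt_p(v)$, and $\gen(p)>\wgt_p(u)$ if $u\neq0$.
\end{itemize}
It is immediate from the definition that, for a map $f\co X'\to X$, the homomorphism $(f\times f)^*$ does not decrease weights with respect to the free path fibrations. We also need Schwarz's inequality $\gen(p\times q)\leq\gen(p)+\gen(q)-1$ for fibrations over CW-complexes [Sch].

Write $\ov u=1\times u-u\times1$. A {\em lift} of $u\in H^\ell(X)$ is a class in $H^\ell(X\times X)$ whose restriction to $\{x_0\}\times X$ is $u$.

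Theorem 2.6 of [Gra1] states that if $X$ is $r$-connected, $r\geq1$, $\wgt(u)\geq k$ and $\ell<(k+1)(r+1)$, then $u$ has a lift $\phi$ with $\wgt_{\pi_X}(\phi)\geq k$. The proof uses the Serre spectral sequence of the $k$-fold fibred join of $\pi_X$, and takes $E_2^{0,\ell-1}$ to survive to $E_\ell$. The fibre is $(k(r+1)-2)$-connected, so this is justified for $\ell\leq(k+1)(r+1)-2$. In the last degree, however, the target of $d_{r+1}$ need not vanish. We show that the statement itself fails there.

\begin{lemma}\label{torus}
Let $P=S^m\times S^{2m-1}$, $m\geq1$, and let $\omega$ generate $H^{3m-1}(P)$. Then $\wgt_{\pi_P}(\ov\omega)=1$.
\end{lemma}

\begin{proof}
Write $\omega=xy$, where $x$ and $y$ come from the two spheres. Odd spheres have $\TC=2$ and even spheres have $\TC=3$ [Far]. If $m$ is odd, then $\TC(P)\leq3$ and $\ov\omega\,\ov x=\pm x\times\omega\pm\omega\times x\neq0$. If $m$ is even, then $\TC(P)\leq4$ and $\ov\omega\,\ov x\,\ov y=-2\,\omega\times\omega\neq0$. In either case, $\wgt_{\pi_P}(\ov\omega)\geq2$ would give a non-zero class of weight at least $\TC(P)$.
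\end{proof}

\begin{thm}\label{false}
For all $r\geq1$ and $k\geq2$ there are an $r$-connected finite complex $X$ and a class $u$ of degree $(k+1)(r+1)-1$ with $\wgt(u)\geq k$, such that no lift $\phi$ of $u$ has $\wgt_{\pi_X}(\phi)\geq k$.
\end{thm}

\begin{proof}
Put $m=r+1$. For $k=2$ let $X=(S^m_a\vee S^m_b)\cup e^{3m-1}$, with the top cell attached by the Whitehead product $[a,[a,b]]$, and let $u$ generate $H^{3m-1}(X)$. The attaching map has infinite order, so $u$ vanishes on spherical homology classes. The two-fold fibred join of $p_X$ has total space $\Sigma\Omega X$ up to homotopy, and this is rationally a wedge of spheres. Hence $\wgt(u)\geq2$.

The map $(a,[a,b])\co S^m\vee S^{2m-1}\to X$ extends to $f\co P\to X$ with $f^*u\neq0$. For degree reasons the only lift of $u$ which is a zero-divisor is $\ov u$. Since $(f\times f)^*\ov u$ is a non-zero multiple of $\ov\omega$, Lemma \ref{torus} shows that $\ov u$ has weight one.

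Now suppose that $(X,u)$ is an example for $k$, and let $s$ generate $H^m(S^m)$. The class $u\times s$ on $X'=X\times S^m$ has the required degree and has category weight at least $k+1$. Suppose that it has a lift $\phi$ of weight at least $k+1$. Define
\[
j\co X\times X\times S^m\to X'\times X',\qquad j(x,y,t)=((x,*),(y,t)).
\]
Then $j^*\pi_{X'}=\pi_X\times p_{S^m}$, and $j^*\phi=\phi_0\times1+\phi_1\times s$ where $\phi_1$ is a lift of $u$.

Let $g\co Y\to X\times X$ be a map from a CW-complex with $\gen(g^*\pi_X)\leq k$. The pull-back of $\pi_{X'}$ to $Y\times S^m$ has genus at most $k+1$, so $g^*\phi_1=0$. Thus $\wgt_{\pi_X}(\phi_1)\geq k$, a contradiction.
\end{proof}

\section{Massey products.}

In this Section we determine what the weights of the entries of a non-zero Massey product imply about the genus.

Let $\alpha_1,\ldots,\alpha_n$, $n\geq3$, be cohomology classes of a differential graded algebra (DGA), and write $\hat a=(-1)^{|a|+1}a$. A {\em defining system} consists of cochains $a_{st}$, for $1\leq s\leq t\leq n$ and $(s,t)\neq(1,n)$, such that $a_{ii}$ is a cocycle representing $\alpha_i$ and
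\[
da_{st}=\sum_{q=s}^{t-1}\hat a_{sq}\,a_{q+1,t}.
\]
Its {\em value} is the class of the right-hand side for $(s,t)=(1,n)$. The Massey product $\langle\alpha_1,\ldots,\alpha_n\rangle$ is the set of all values. We call it {\em non-zero} if it is non-empty and does not contain $0$. The cocycles $a_{ii}$ may be fixed in advance, and quasi-isomorphisms of DGAs identify Massey products ([Kra], [May]).

\begin{thm}\label{massey}
Let $p\co E\to B$ be a fibration over a path-connected base, and take coefficients in any commutative ring. Suppose that $\langle\alpha_1,\ldots,\alpha_n\rangle\subseteq H^*(B)$ is non-zero and that $\wgt_p(\alpha_i)\geq w_i\geq0$. Put
\[
\mu=\min_{1\leq i<n}(w_i+w_{i+1}),\qquad \nu=\max_{1\leq i\leq n}w_i.
\]

{\bf (a)} We have $\gen(p)>\max\{\mu,\nu\}$.

{\bf (b)} Suppose that every $w_i\geq1$, and that either $E$ is contractible, or $n=3$ and $p^*$ is onto. Then $\gen(p)>\max\{\mu,\nu+1\}$.
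\end{thm}

\begin{proof}
We may assume that $N=\gen(p)$ is finite. Let $U_1,\ldots,U_N$ be an open cover of $B$ with local sections. We compute in the DGA of cochains on those singular simplices which lie in some $U_j$. Restriction to this DGA is a quasi-isomorphism.

Suppose that $N\leq\mu$. Let $C_i$ be the union of the first $\min\{w_i,N\}$ of the sets $U_j$ if $i$ is odd, and of the last $\min\{w_i,N\}$ if $i$ is even. Then $\alpha_i|_{C_i}=0$, so $\alpha_i$ has a representative $a_{ii}$ vanishing on $C_i$. Each $U_j$ lies in $C_i$ or in $C_{i+1}$, because $w_i+w_{i+1}\geq N$. Hence $a_{ii}a_{i+1,i+1}=0$ for all $i$. Taking $a_{st}=0$ for $s<t$ gives a defining system with value $0$. This contradiction shows that $N>\mu$.

For the remaining claims we use an observation. Fix $i$ and a defining system $(a_{st})$. Suppose that $\alpha_i$ has a representative $a$ whose products on either side with all the $a_{st}$ vanish. Replace $a_{ii}$ by $a$, and replace $a_{st}$ by $0$ whenever $s\leq i\leq t$ and $s<t$. The result is a defining system with value $0$. Indeed, if $s\leq i\leq t$, then each term $\hat a_{sq}a_{q+1,t}$ has one factor equal to $0$ or $\pm a$, while the other factor is unchanged.

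Taking $a=0$ shows that every $\alpha_i$ is non-zero. So $N>\nu$, which proves (a).

For (b), let $M$ be the mapping cylinder of $p$. The $\alpha_i$ come from classes in $H^*(M,E)$ which admit a defining system in $C^*(M,E)$. If $E$ is contractible, this holds because all entries of a defining system have positive degree, and $C^*(M,E)\to C^*(M)$ becomes a quasi-isomorphism when a unit is adjoined. If $n=3$ and $p^*$ is onto, it holds because $H^*(M,E)\to H^*(B)$ is injective.

Let $M'$ be the mapping cylinder of $U_N\subseteq B$. The section over $U_N$ gives a map of pairs $(M',U_N)\to(M,E)$, and $(M',U_N)\to(B,U_N)$ induces an isomorphism in cohomology. So there is a defining system all of whose entries vanish on $U_N$. If $N\leq w_i+1$, then $\alpha_i$ has a representative vanishing on $U_1\cup\cdots\cup U_{N-1}$, and the observation gives a contradiction.
\end{proof}

\begin{rem}{\em
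For $n=3$ the inequality $\gen(p)>\mu$ is (\ref{grant}). Part (b) applies to $\pi_X$, and is stronger than (a) when one outer weight is at least the sum of the other two. The covering argument goes back to Rudyak ([Rud], Theorem 4.4). Using one open set for all the odd entries and another for all the even entries, as in that argument, gives $\min w_{2i}+\min w_{2i+1}$ in place of $\mu$. For weights $(w,2w,2w,w)$ this is $2w$, whereas $\mu=3w$.}
\end{rem}

To show that the Theorem is optimal we use the following result of [Car1].

\smallskip
\noindent$(\dagger)$ {\em If a fibration of simply-connected rational spaces of finite type has a surjective commutative DGA model whose kernel $J$ satisfies $J^{N+1}=0$, then its genus is at most $N+1$.}

\begin{thm}\label{optimal}
Let $n\geq3$ and $w_1,\ldots,w_n\geq1$. There are a fibration $p\co E\to B$ and a non-zero rational Massey product $\langle\alpha_1,\ldots,\alpha_n\rangle$ in $B$ such that $\wgt_p(\alpha_i)\geq w_i$, $\wgt(\alpha_i)\geq w_i$, and
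\[
\gen(p)=\max\{\mu,\nu\}+1,\qquad \cat(B)=\max\{\mu,\nu+1\}+1.
\]
\end{thm}

\begin{proof}
Choose $j$ with $w_j+w_{j+1}=\mu$. List the indices as $i_1=j,\ i_2=j+1,\ i_3,\ldots,i_n$, so that each $S_q=\{i_1,\ldots,i_q\}$ is an interval. Fix an integer $L>2\sum w_i$, and put $\delta(S)=1+L\sum_{i\in S}2^i$ for a set $S$ of indices.

Let $A$ be the graded commutative algebra with generators $x_i,y_i$ for $1\leq i\leq n$ and $b_q$ for $2\leq q<n$, of degrees
\[
|x_i|=2,\qquad |y_i|=\delta(\{i\})-2(w_i-1),\qquad |b_q|=\delta(S_q).
\]
The relations are $x_i^{w_i}=0$, together with the vanishing of the product of any two generators lying in different members of the list
\[
\{x_j,y_j,x_{j+1},y_{j+1}\},\qquad \{b_q,x_{i_{q+1}},y_{i_{q+1}}\}\quad(2\leq q<n).
\]
Put $\alpha_i=x_i^{w_i-1}y_i$. Define $db_2=\alpha_j\alpha_{j+1}$ and $db_q=b_{q-1}\alpha_{i_q}$ for $q>2$, and let $d$ vanish on all other monomials. Each $db_q$ is decomposable and is annihilated by $A^+$, so $A$ is a DGA.

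Setting $a_{ii}=\alpha_i$, $a_{st}=\pm b_q$ when $[s,t]=S_q$, and $a_{st}=0$ otherwise gives a defining system for suitable signs. Its value is the class of $\pm b_{n-1}\alpha_{i_n}$, which is not a boundary.

In any defining system $a_{st}$ has the odd degree $\delta([s,t])$. A non-zero monomial of odd degree contains exactly one odd generator. By the choice of $L$, for $s<t$ the only possible monomial of degree $\delta([s,t])$ is $b_q$ with $S_q=[s,t]$. There is thus no non-zero cocycle of this degree, and the $a_{ii}$ determine the whole system. So the Massey product is non-zero.

Let $J$ be the ideal generated by the $x_i$ and $y_i$. It contains $dA$. Let $p$ be a fibration of rational spaces realising $A\to A/J$. Each $\alpha_i$ is a product of $w_i$ classes in the kernel of $p^*$, which gives the inequalities for the weights. Finally $J^{\max\{\mu,\nu\}+1}=0$ and $(A^+)^{\max\{\mu,\nu+1\}+1}=0$. So $(\dagger)$ gives upper bounds for $\gen(p)$ and $\cat(B)$ which meet the lower bounds of Theorem \ref{massey}.
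\end{proof}

\section{Category weight and topological complexity.}

By Theorem \ref{false}, a class of high category weight need not have a lift of high weight. In this Section we show that it can nevertheless raise $\TC$. The idea is that a small value of $\TC(X)$ produces a differential operator of low order on the minimal model of $X$, and the existence of this operator is very restrictive.

We refer to [FHT] and [Hal] for minimal models. Let $A=(\Lambda V,d)$ be the minimal model of $X$, and put $\fm=\Lambda^{\geq1}V$. The space $V$ has a well-ordered basis, with non-decreasing degrees, such that $dv\in\Lambda^{\geq2}(V_{<v})$ for each basis vector $v$. We allow $V^1\neq0$, and $V$ need not be of finite type.

Put $\Gamma=A\otimes A$, a model of $X\times X$, and regard it as an $A$-module through the left factor. The kernel $I$ of the multiplication $\Gamma\to A$ is generated by the elements $\ov v=1\otimes v-v\otimes1$. We write $D(\Gamma)$ for the derived category of differential graded $\Gamma$-modules.

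For simply-connected spaces the next Proposition is essentially contained in [Car2]; see also [JMP]. We give a proof valid in general, modelled on the ghost lemma for triangulated categories.

\begin{prop}\label{ghost}
If $f\co Y\to X\times X$ has $\gen(f^*\pi_X)\leq k$, then the composite $I^k\to\Gamma\to A_{PL}(Y)$ is zero in $D(\Gamma)$. In particular, the class of a cocycle in $I^k$ has weight at least $k$ with respect to $\pi_X$.
\end{prop}

\begin{proof}
We use Sullivan's model of the path space, $K=A\otimes\Lambda(sV\oplus V')$, where $|sv|=|v|-1$ and $d(sv)=v'$. Extend $v\mapsto sv$ to a derivation $s$ vanishing on $sV\oplus V'$, and put $\gamma=sd+ds$. The map $a\otimes b\mapsto a\,e^\gamma(b)$ makes $K\cong\Gamma\otimes\Lambda sV$ a relative Sullivan algebra over $\Gamma$. The projection $K\to A$ is a quasi-isomorphism extending the multiplication ([Hal], Chapter 5; [FHT], Section 15).

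We first show that $IK$ is the ideal $\fa$ generated by $\gamma(V)$. Let $\fa_v$ be the ideal generated by the $\gamma w$ with $w<v$. The derivations $s$ and $\gamma$ commute, and $\gamma$ vanishes on $sV\oplus V'$. So $s(\gamma w)=0$, and $s$ preserves $\fa_v$. From $\gamma v=v'+s(dv)$ we get $\gamma^2v=s\gamma(dv)\in\fa_v$. It follows that $\gamma$ preserves $\fa_v$, and that $e^\gamma v-v\equiv\gamma v$ modulo $\fa_v$. Induction on $v$ now gives $IK=\fa$.

Let $h$ be the $A$-linear derivation of $K$ with $h(v')=sv$ and $h(sv)=0$. Then $N=dh+hd$ multiplies a monomial by its number of letters from $sV\oplus V'$. Each $\gamma v$ satisfies $N(\gamma v)=\gamma v$, so $N$ restricts to an automorphism of $\fa^{i+1}$ for $i\geq0$. Being a derivation, $h$ maps $\fa^{i+1}$ into $\fa^i$. Hence $hN^{-1}$ is an $A$-linear null-homotopy of the inclusion $\fa^{i+1}\to\fa^i$. Since $A\to K$ is a quasi-isomorphism, this inclusion is zero in $D(K)$.

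Now $K$ is semifree over $\Gamma$, and $K\otimes_\Gamma I^i=\fa^i$. By adjunction we conclude that for every $K$-module $G$,
\begin{equation}\label{zero}
\mathrm{Hom}_{D(\Gamma)}(I^i,G)\to\mathrm{Hom}_{D(\Gamma)}(I^{i+1},G)\quad\text{is zero.}
\end{equation}

Restriction to constant paths is a surjective quasi-isomorphism $A_{PL}(X^I)\to A_{PL}(X)$. So by the lifting lemma $\Gamma\to A_{PL}(X^I)$ extends over $K$. Cover $Y$ by open sets $U_1,\ldots,U_k$ on which $f$ lifts to $X^I$. Then each $\Gamma\to A_{PL}(U_i)$ extends over $K$.

Let $F_0$ be the algebra of polynomial forms on the singular simplices of $Y$ lying in some $U_i$. The restriction $A_{PL}(Y)\to F_0$ is a quasi-isomorphism. Let $F_i\subseteq F_0$ be the ideal of forms vanishing on $U_1,\ldots,U_i$, so that $F_k=0$. The quotient $F_{i-1}/F_i$ is an ideal of $A_{PL}(U_i)$, and is therefore a $K$-module. By (\ref{zero}) and induction, $I^i\to F_0$ factors through $F_i$ in $D(\Gamma)$. Take $i=k$.
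\end{proof}

\begin{prop}\label{operator}
Suppose that $\TC(X)\leq k+1$. Let $\lambda\co A\to\Q$ be a linear form which is supported in degree $\ell$ and vanishes on boundaries. Then there is a linear map $T\co\Gamma\to A$, lowering degrees by $\ell$, such that
\[
Td=dT,\qquad T((a\otimes1)z)=aT(z),\qquad T(I^{k+1})=0,
\]
and $T$ induces the same map in cohomology as $a\otimes b\mapsto\lambda(b)a$.
\end{prop}

\begin{proof}
The formula $a\otimes b\mapsto\lambda(b)a$ defines a morphism from $\Gamma$ to the free $A$-module on a cocycle of degree $\ell$. By Proposition \ref{ghost}, applied to the identity of $X\times X$, the inclusion $I^{k+1}\to\Gamma$ is zero in $D(\Gamma)$ and hence in $D(A)$. So our morphism factors through $\Gamma/I^{k+1}$ in $D(A)$.

This quotient is free over $A$ on the monomials of length at most $k$ in the $\ov v$. Well-order these monomials by comparing their largest letters first. The differential of each one involves only earlier ones, so the module is semifree. The factorisation is therefore represented by an actual morphism of differential graded modules.
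\end{proof}

\begin{thm}\label{three}
If $\TC(X)\leq3$, then $A$ is the minimal model of a wedge of spheres (possibly a point) or of a product of two odd-dimensional spheres. In particular $X$ is formal. Hence $\TC(X)\geq4$ whenever $H^*(X;\Q)$ contains a non-zero Massey product of any order.
\end{thm}

\begin{proof}
Put $H=H^+(A)$. Suppose first that every cocycle in $\fm^2$ is a boundary. Then $H\to\fm/\fm^2$ is injective. A linear retraction gives a quasi-isomorphism $A\to\Q\oplus H$, where $H$ has trivial products and zero differential. This is a model of a wedge of spheres.

Otherwise let $u\in\fm^2$ be a cocycle of degree $\ell$ which is not a boundary. Choose $\lambda$ with $\lambda(u)=1$, and let $T$ be given by Proposition \ref{operator} with $k=2$. Define
\[
\theta\co A\to A,\qquad \theta(w)=-T(\ov w\,\ov u).
\]
This map preserves degrees and commutes with $d$. We have
\[
\ov{ww_1}\equiv(w\otimes1)\,\ov{w_1}+(-1)^{|w||w_1|}(w_1\otimes1)\,\ov w\pmod{I^2},
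\]
and $T(I^3)=0$, so $\theta$ is a derivation. If $w$ is a cocycle of positive degree, then $\lambda(wu)=\lambda(1)=0$, and expanding $\ov w\,\ov u$ gives
\begin{equation}\label{euler}
[\theta w]=[w]+(-1)^\ell\lambda(w)[u].
\end{equation}

Let $E_j\subseteq A$ be the generalised eigenspace of $\theta$ for the integer $j$, and write $E_{\geq j}=\bigoplus_{i\geq j}E_i$. Then $E_iE_j\subseteq E_{i+j}$ and $dE_j\subseteq E_j$. We claim that every basis vector $v$ of $V$ lies in $E_{\geq1}$.

Assume this for all earlier basis vectors. Then $dv\in E_{\geq2}$, so $\Phi(\theta)dv=0$ for some non-zero polynomial $\Phi$ whose roots are integers at least $2$. The element $w=\Phi(\theta)v$ is a cocycle. By (\ref{euler}), $(\theta-1)w$ is a multiple of $u$ plus a boundary, and so is decomposable. It therefore involves only generators of degree less than $|v|$, and lies in $E_{\geq2}$. Thus $v$ is killed by a polynomial in $\theta$ with positive integer roots, which proves the claim.

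It follows that $\fm=E_{\geq1}$ and $\fm^2=\sum_{i,j\geq1}E_iE_j$. Hence $dE_1\subseteq E_1\cap\fm^2=0$, and $E_2\cap\fm^2=E_1E_1$. Write $u=\sum_{j\geq2}u_j$ with cocycles $u_j\in E_j\cap\fm^2$. By (\ref{euler}), $[u]$ is an eigenvector of $\theta$ with eigenvalue $0$ or $2$. So $[u]=[u_2]$, which is a sum of cup products. In particular there are $a,b\in H$ with $ab\neq0$.

Since $\TC(X)\leq3$, any product of three zero-divisors vanishes. Restricting to $\{x_0\}\times X$ shows that $H\cdot H\cdot H=0$. So, writing $c_*$ for the image of $c\in H$ in $H/(H\cdot H)$, both $a_*$ and $b_*$ are non-zero. Projecting $\ov a\,\ov b\,\ov c=0$ to $H/(H\cdot H)\otimes H$ gives
\[
a_*\otimes bc+(-1)^{|a||b|}\,b_*\otimes ac+(-1)^{|c|(|a|+|b|)}\,c_*\otimes ab=0,
\]
an identity valid for any three classes in $H$. If $|a|$ were even, the triple $(a,a,a)$ would give $a^2=0$, and the triple $(a,b,a)$ would then give $2a_*\otimes ab=0$, which is false. So $|a|$ is odd, and likewise $|b|$.

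The identity also shows that every $c_*$ lies in the span of $a_*$ and $b_*$. Therefore $H^*(A)$ is the exterior algebra on $a$ and $b$, and $A\cong(\Lambda(a,b),0)$. The last statement follows because in a DGA with zero differential every non-empty Massey product contains $0$.
\end{proof}

The use of a grading derivation to force formality is in the spirit of Section 12 of [Sul]. Here the derivation is supplied by the motion planner.

We turn to classes of arbitrary category weight. From now on $X$ is simply-connected, with rationalisation $X_\Q$. Then $V$ is dual to $\pi_*(X)\otimes\Q$, and the quadratic part $d_2$ of $d$ is dual to the Whitehead product ([FHT], Sections 13 and 15). A class has category weight at least $k$ if and only if it is represented in $\fm^k$ ([FH]; [FHT], Section 29). The space $X$ is {\em pure} if $dV^{\mathrm{even}}=0$ and $dV^{\mathrm{odd}}\subseteq\Lambda V^{\mathrm{even}}$.

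\begin{thm}\label{gain}
Let $X$ be simply-connected, and suppose that $H^\ell(X;\Q)$ contains a non-zero class of category weight at least $k\geq1$. Assume one of the following:

{\bf (a)} $X$ is $r$-connected, $r\geq1$, and $\ell<(k+1)(r+1)$;

{\bf (b)} $k=2$;

{\bf (c)} $X$ is pure;

{\bf (d)} no non-zero element of $\pi_*(X)\otimes\Q$ has all its Whitehead products zero.

\noindent Then either $\TC(X)\geq k+2$, or $\pi_*(X)\otimes\Q$ has dimension $k$ and is concentrated in odd degrees.
\end{thm}

The exception is necessary, since in that case $\TC(X_\Q)=k+1$ [JMP].

\begin{proof}
Suppose that $\TC(X)\leq k+1$, and represent the class by a cocycle $u\in\fm^k$. Case (b) follows from the proof of Theorem \ref{three}, as $u$ is a decomposable cocycle which is not a boundary.

For the other cases choose $\lambda$ with $\lambda(u)=1$, and take $T$ from Proposition \ref{operator}. Let $\sigma(a)\in\Q$ be the constant term of $T(1\otimes a)$. Then $\sigma d=0$ and $\sigma(u)=1$.

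Fix any homogeneous basis of $V$, with left partial derivatives $\partial_v$. The algebra map $A\to\Gamma$ with $v\mapsto\ov v$ carries $\fm^{k+1}$ into $I^{k+1}$. It sends $z$ to $1\otimes z-\sum_vv\otimes\partial_vz$ modulo $\fm^2\otimes A$. Applying $T$, we find that
\[
T(1\otimes z)\equiv\sum_v\sigma(\partial_vz)\,v\pmod{\fm^2}\qquad\text{for }z\in\fm^{k+1}.
\]
In particular $\sigma(\fm^{k+1})=0$. If $z$ is a cocycle, then $T(1\otimes z)$ is a constant plus a boundary, and so has no linear part. Thus
\begin{equation}\label{key}
\sigma(\partial_vz)=0\qquad\text{for all $v$ and all cocycles }z\in\fm^{k+1}.
\end{equation}
From here on we use only that $u\in\fm^k$ is a cocycle with $\sigma(u)\neq0$. So we may replace $u$ by any summand with these properties.

We draw two consequences of (\ref{key}). First, if a basis vector $a$ is a cocycle, then taking $z=au$ gives
\begin{equation}\label{count}
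\sigma(u)+(-1)^{|a|}\sigma(a\,\partial_au)=0.
\end{equation}
Here $a\,\partial_a$ multiplies each monomial by its exponent of $a$.

Second, suppose that $u$ is a product of $k$ odd basis vectors, spanning $U\subseteq V$. We claim that $U=V$, so that we are in the exceptional case. If not, let $x$ be a basis vector of least degree outside $U$. Then $dx\in\Lambda^{\geq2}U$, so $xu$ is a cocycle. But $\partial_x(xu)=u$, contradicting (\ref{key}).

{\em Case} (a). All generators have degree at least $r+1$, so $u\in\Lambda^kV$. Generators of degree at most $2r$ are cocycles. Choose the basis to be compatible with a splitting $V^{2r+1}=Z\oplus W$, where $Z$ is the kernel of $d$. For degree reasons $u=u'+u''$, where $u'$ is a polynomial in closed basis vectors and $u''\in W\cdot\Lambda^{k-1}V^{r+1}$. So we may assume either that $u$ is a monomial in closed basis vectors, or that $u=u''$.

For a monomial, (\ref{count}) shows that none of its letters is even, and we are done. If $u=u''$, then $W\neq0$, so $V^{r+1}\neq0$. Summing (\ref{count}) over a basis of $V^{r+1}$ gives
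\[
\dim V^{r+1}+(-1)^{r+1}(k-1)=0.
\]
Hence $r+1$ is odd and $V^{r+1}$ has a basis $a_1,\ldots,a_{k-1}$. Then $u=wa_1\cdots a_{k-1}$ for some $w\in W$, which we may take to be a basis vector. Again we are done.

{\em Case} (c). If $V^{\mathrm{even}}=0$, then $d=0$. We may take $u$ to be a monomial of length $k$, and we are done. So suppose that $V^{\mathrm{even}}\neq0$. The differential lowers the number of odd letters by one, so we may assume that every monomial of $u$ has the same number $c$ of odd letters. As $\sigma(\fm^{k+1})=0$, we have $c\leq k$. Sum (\ref{count}) over a finite set of $n\geq1$ even basis vectors containing all those which occur in $u$. This gives $(n+k-c)\sigma(u)=0$, which is impossible.

{\em Case} (d). For $y\in\Lambda^kV$, apply (\ref{key}) to $z=dy$ to get $\sigma(\partial_vd_2y)=0$. Also $\sigma(d_2\partial_vy)=\sigma(d\partial_vy)=0$. So $\sigma\tau_v=0$ on $\Lambda^kV$, where $\tau_v=[\partial_v,d_2]$ is a derivation which preserves word length and lowers degrees by $|v|-1\geq1$.

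Choose $y\in\Lambda^{k-1}V$ of least degree such that the linear form $g(w)=\sigma(yw)$ on $V$ is non-zero. For all $v$ and all $w\in V$,
\[
0=\sigma(\tau_v(yw))=\sigma(\tau_v(y)w)\pm g(\tau_vw)=\pm g(\partial_vd_2w).
\]
Thus $g$ is a non-zero element of $\pi_*(X)\otimes\Q$ all of whose Whitehead products vanish, a contradiction.
\end{proof}

For pure spaces which are {\em elliptic}, meaning that $V$ and $H^*(A)$ are finite-dimensional, one can gain more. We need the following form of Murillo's formula for the top class [Mur].

\begin{lemma}\label{top}
Let $K=\C[t_1,\ldots,t_N]\otimes\Lambda(\eta_1,\ldots,\eta_M)$ be the Koszul complex with $d\eta_j=g_j=\sum_it_iP_{ij}$. Assume that $\C[t]$ is positively graded, that the $g_j$ are homogeneous, and that $\C[t]/(g_1,\ldots,g_M)$ is finite-dimensional. Put $\iota_i=\sum_jP_{ij}\,\partial/\partial\eta_j$. Then $\iota_1\cdots\iota_N(\eta_1\cdots\eta_M)$ is a cycle which is not a boundary.
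\end{lemma}

\begin{proof}
The $\iota_i$ anticommute and square to zero, and $d=\sum t_i\iota_i$. So $c_p=\iota_{p+1}\cdots\iota_N(\eta_1\cdots\eta_M)$ is a cycle in $K_p=K/(t_1,\ldots,t_p)$, of Koszul degree $M-N+p$. Clearly $[c_N]\neq0$.

In $K_{p-1}$ we have $dc_p=t_pc_{p-1}$. So the connecting homomorphism of
\[
0\to K_{p-1}\xrightarrow{\ t_p\ }K_{p-1}\to K_p\to0
\]
sends $[c_p]$ to $[c_{p-1}]$. The $g_j$ generate an ideal of grade $N-p+1$ in $\C[t_p,\ldots,t_N]$. Hence $H_q(K_{p-1})=0$ for $q>M-N+p-1$ ([BH], Theorem 1.6.17), and the connecting homomorphism is injective in the degree of $c_p$. Therefore $[c_0]\neq0$.
\end{proof}

\begin{thm}\label{pure}
Let $X$ be pure and elliptic, with $dV\subseteq\fm^q$ for some $q\geq2$. Put $n_0=\dim V^{\mathrm{even}}$ and $n_1=\dim V^{\mathrm{odd}}$. Then $H^*(X\times X;\Q)$ contains a non-zero class of weight at least $n_1+(q-1)n_0$ with respect to $\pi_X$. Hence
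\[
\TC(X)>n_1+(q-1)n_0\geq\dim\pi_*(X)\otimes\Q.
\]
If $X$ is also coformal, that is if $d=d_2$, then $\TC(X_\Q)=\dim\pi_*(X)\otimes\Q+1$.
\end{thm}

\begin{proof}
Let $x_i$ and $y_j$ be the even and odd generators, with $dy_j=f_j(x)$. We identify $A$ with $A\otimes1$. By Proposition \ref{ghost} it is enough to show that $H(I^{n_1+(q-1)n_0})\to H(\Gamma)$ is non-zero, and for this we may extend scalars to $\C$.

Choose a $q$-th root of unity $\zeta\neq1$ and put $c=1/(1-\zeta)$, so that $(1-c)^q=(-c)^q$. Put $x_i^*=x_i+c\,\ov x_i$. Then $\Gamma\otimes\C=\C[x^*,\ov x]\otimes\Lambda(y,\ov y)$ is a Koszul complex as in Lemma \ref{top}, with
\[
dy_j=f_j(x^*-c\,\ov x),\qquad d\ov y_j=f_j(x^*+(1-c)\ov x)-f_j(x^*-c\,\ov x).
\]
Every monomial of $dy_j$ has length at least $q$. Every monomial of $d\ov y_j$ contains some $\ov x_i$. By the choice of $c$, those monomials of $d\ov y_j$ which contain no $x_i^*$ have length at least $q+1$. We may therefore write
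\[
dy_j=\sum_ix_i^*P_{ij}+\sum_i\ov x_iQ_{ij},\qquad d\ov y_j=\sum_ix_i^*P'_{ij}+\sum_i\ov x_iQ'_{ij},
\]
with $P'_{ij}\in(\ov x)$, $Q_{ij}\in(\ov x)^{q-1}$ and $Q'_{ij}\in(\ov x)^q$.

The ideal $I$ is generated by the $\ov x_i$ and $\ov y_j$. So the operator $\iota$ belonging to $x_i^*$ preserves each power of $I$, while the one belonging to $\ov x_i$ maps $I^e$ into $I^{e+q-1}$. The product of all the $y_j$ and $\ov y_j$ lies in $I^{n_1}$. The cycle of Lemma \ref{top} therefore lies in $I^{n_1+(q-1)n_0}\otimes\C$, as required.

This argument applies equally to $X_\Q$. For pure coformal elliptic spaces, the opposite inequality $\TC(X_\Q)\leq\dim V+1$ is Corollary 3.2 of [HRV2].
\end{proof}

\begin{rem}{\em
If $dV\subseteq\Lambda^qV$, then the top class of $X$ has category weight $k=n_1+(q-2)n_0$ [LM]. Theorem \ref{pure} then produces a class of weight at least $k+n_0$ with respect to $\pi_X$.}
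\end{rem}

\section{Examples.}

We now apply the results of Sections 2 and 4, beginning with the spaces considered in [Gra1].

\begin{exam}\label{white}{\em
Let $X=(S^3_a\vee S^3_b)\cup e^8\cup e^8$, with attaching maps $[a,[a,b]]$ and $[b,[a,b]]$. Example 4.1 of [Gra1] deduces $\TC(X)=5$ from the claim that $\ov u$ has weight two for each non-zero $u\in H^8(X)$. In fact these classes have weight one. As in the proof of Theorem \ref{false}, $u$ is detected by one of two maps $S^3\times S^5\to X$, and Lemma \ref{torus} applies.

Theorem \ref{three} gives $\TC(X)\geq4$ and $\TC(X_\Q)\geq4$. On the other hand, $X$ has the model $\Lambda(a,b,z)/(abz)$, with $dz=ab$ and all three generators odd. The kernel of its multiplication is generated by three odd elements, so $(\dagger)$ gives $\TC(X_\Q)=4$ (compare [FGKV]). Thus the bound in Theorem \ref{three} cannot be raised.}
\end{exam}

\begin{exam}{\em
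Let $X$ be the complement of a link in $S^3$. The boundary tori span $H_2(X)$, so Lemma \ref{torus} with $m=1$ shows that $\ov u$ has weight one for every non-zero $u\in H^2(X)$ (compare [GM]). Applied to the Borromean rings, this answers the first of Questions 4.4 of [Gra1] in the negative.

Nevertheless, Theorem \ref{three} gives $\TC(X)\geq4$ as soon as $X$ carries one non-zero Massey product, of any order. For the Borromean rings this bound was obtained in [Gra1] from two independent triple products and a calculation in $X\times X$. More generally, formality of a space implies $1$-formality of its fundamental group. So $\TC(X)\geq4$ for every $X$ whose fundamental group is not $1$-formal.}
\end{exam}

\begin{exam}{\em
Let $X$ be the $S^{2m-1}$-bundle over $S^m\times S^m$ of Example 4.6 of [Gra1], where it is asserted that $\TC(X)\geq6$. For $m$ even, the minimal model is pure, coformal and elliptic, with five generators. Theorem \ref{pure} restores the inequality and gives $\TC(X_\Q)=6$ (compare [HRV1]). For $m$ odd, the model has three generators, all odd. This is the exceptional case of Theorem \ref{gain}, and $\TC(X_\Q)=4$. So the inequality fails for $X_\Q$, and we do not know whether it holds for $X$.}
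\end{exam}

\begin{exam}{\em
A simply-connected compact homogeneous space $G/H$ is pure and elliptic ([FHT], Sections 15 and 32). So Theorem \ref{pure} gives
\[
\TC(G/H)>\dim\pi_*(G/H)\otimes\Q.
\]
For instance, let $X$ be the quotient of $SU(2)^m$ by any torus subgroup of rank $n$. Its minimal model has $n$ generators of degree $2$ and $m$ of degree $3$, and its differential is quadratic. Hence $\TC(X)\geq\TC(X_\Q)=m+n+1$, for every embedding of the torus.}
\end{exam}

\begin{questions}
Does Theorem \ref{gain} hold without any of the hypotheses {\em (a)--(d)}? Is the topological complexity of the space in Example \ref{white} equal to $4$ or to $5$?
\end{questions}

\begin{thebibliography}{[FGKV]}

\bibitem[BR]{BR} A. Boudjaj and Y. Rami, {\it On spaces of topological complexity two}, arXiv:1607.05346.

\bibitem[BH]{BH} W. Bruns and J. Herzog, Cohen--Macaulay rings, Cambridge University Press, 1993.

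\bibitem[Car1]{Car1} J. G. Carrasquel-Vera, {\it Computations in rational sectional category}, Bull. Belg. Math. Soc. Simon Stevin 22 (2015); arXiv:1205.4597.

\bibitem[Car2]{Car2} J. G. Carrasquel-Vera, {\it The rational sectional category of certain maps}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017); arXiv:1503.07314.

\bibitem[Far]{Far} M. Farber, {\it Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

\bibitem[FG1]{FG1} M. Farber and M. Grant, {\it Symmetric motion planning}, Contemp. Math. 438 (2007), 85--104.

\bibitem[FG2]{FG2} M. Farber and M. Grant, {\it Robot motion planning, weights of cohomology classes, and cohomology operations}, Proc. Amer. Math. Soc. 136 (2008), 3339--3349.

\bibitem[FH]{FH} Y. F\'elix and S. Halperin, {\it Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. 273 (1982), 1--38.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, Rational homotopy theory, Springer-Verlag, 2001.

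\bibitem[FGKV]{FGKV} L. Fern\'andez Su\'arez, P. Ghienne, T. Kahl and L. Vandembroucq, {\it Joins of DGA modules and sectional category}, Algebr. Geom. Topol. 6 (2006), 119--144.

\bibitem[Gra1]{Gra1} M. Grant, {\it Topological complexity of motion planning and Massey products}, Banach Center Publ. 85 (2009), 193--203. Statements and numbering refer to arXiv:0709.2287.

\bibitem[Gra2]{Gra2} M. Grant, {\it Secondary cohomology operations and sectional category}, arXiv:2512.19461.

\bibitem[GLO1]{GLO1} M. Grant, G. Lupton and J. Oprea, {\it Spaces of topological complexity one}, Homology Homotopy Appl. 15 (2013); arXiv:1207.4725.

\bibitem[GLO2]{GLO2} M. Grant, G. Lupton and J. Oprea, {\it A mapping theorem for topological complexity}, Algebr. Geom. Topol. 15 (2015); arXiv:1312.7166.

\bibitem[GM]{GM} M. Grant and S. Mescher, {\it Topological complexity of symplectic manifolds}, Math. Z. 295 (2020); arXiv:1802.04746.

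\bibitem[Hal]{Hal} S. Halperin, Lectures on minimal models, M\'em. Soc. Math. France 9--10, 1983.

\bibitem[HRV1]{HRV1} S. Hamoun, Y. Rami and L. Vandembroucq, {\it On the rational topological complexity of coformal elliptic spaces}, arXiv:2207.00839.

\bibitem[HRV2]{HRV2} S. Hamoun, Y. Rami and L. Vandembroucq, {\it An upper bound for the rational topological complexity of a family of elliptic spaces}, arXiv:2310.00449.

\bibitem[JMP]{JMP} B. Jessup, A. Murillo and P.-E. Parent, {\it Rational topological complexity}, Algebr. Geom. Topol. 12 (2012), 1789--1801.

\bibitem[Kra]{Kra} D. Kraines, {\it Massey higher products}, Trans. Amer. Math. Soc. 124 (1966), 431--449.

\bibitem[LM]{LM} L. Lechuga and A. Murillo, {\it A formula for the rational LS-category of certain spaces}, Ann. Inst. Fourier 52 (2002), 1585--1590.

\bibitem[May]{May} J. P. May, {\it Matric Massey products}, J. Algebra 12 (1969), 533--568.

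\bibitem[Mur]{Mur} A. Murillo, {\it The top cohomology class of certain spaces}, J. Pure Appl. Algebra 84 (1993), 209--214.

\bibitem[Rud]{Rud} Y. B. Rudyak, {\it On category weight and its applications}, Topology 38 (1999), 37--55.

\bibitem[Sch]{Sch} A. S. Schwarz, {\it The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

\bibitem[Sul]{Sul} D. Sullivan, {\it Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\end{thebibliography}
\end{document}
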